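\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mC}{\mathcal C}
\newcommand{\mO}{\mathcal O}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\sC}{$C^*$-}
\newcommand{\om}{\omega}
\newcommand{\ra}{\rightarrow}

\title{A Short Proof of Local Triviality for\\
Fields of Doplicher-Roberts Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Vasselli, the Doplicher-Roberts algebra of a continuous family
of projections in a strict tensor \sC category is a locally trivial continuous
field of Doplicher-Roberts algebras, and unitarily equivalent families give
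isomorphic fields. A short proof is given, in which local triviality is deduced
from unitary invariance. Up to a unitary defined on the whole base space, the
family is constant near any prescribed point, and evaluation is then itself a
local chart. No fields of Banach spaces and no auxiliary graded algebras are
needed, and tensoring with an identity arrow is not assumed to be isometric.
\end{abstract}

\section{Introduction.}

In their duality theory for compact groups \cite{DR89}, Doplicher and Roberts
attach a \sC algebra $\mO_\rho$ (the DR-algebra) to every object $\rho$ of a
strict tensor \sC category $\mC$. Vasselli \cite{Vas03} studied this
construction in the category $\mC^\Omega$ whose objects are continuous families
of projections of $\mC$ over a compact space $\Omega$. His main result,
\cite[Thm.~4.6]{Vas03}, says that the DR-algebra of such a family is a locally
trivial continuous field of DR-algebras of $\mC$. For vector bundles one gets
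fields of Cuntz algebras, studied further in \cite{Vas05,Dad12}. A later
theorem transfers local triviality from the category of tensor powers of an
object to its DR-algebra (\cite[Thm.~3.1]{Vas09}, reformulating a result of
\cite{Vas07}). Both this approach and the original one start from local
trivializations of the spaces of arrows, and carry them through the
construction of the algebra. The purpose of this note is to show that, for
$\mC^\Omega$, the construction need never be localized: it is enough to replace
the object by a globally equivalent one.

Section 2 recalls the definitions. The only property of DR-algebras that we use
is the characterization of the norm by which they are defined.

Section 3 describes $\mC^\Omega$ and shows that each of its objects is
unitarily equivalent to one that is constant near a given point
(Lemma~\ref{lem_flat}).

Section 4 computes the norm of the DR-algebra by a compactness argument
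(Lemma~\ref{lem_norm}) and proves the theorem (Thm.~\ref{thm_main}).

Section 5 compares the proof with the original one.

The theorem is due to Vasselli, who reports in \cite{Vas03} that some of the
results of the section containing it had been obtained earlier by
J.E.~Roberts. The idea of recognizing the supremum of the fiber norms by its
invariance under the circle action is taken from \cite[Cor.~4.5]{Vas03}.
Lemma~\ref{lem_flat} is the classical construction of a unitary conjugating two
close projections (\cite[Ch.~I]{Kato}, \cite[\S 2.2]{RLL}) with a cutoff
inserted, and the compactness argument is that of Dini's theorem. Our
contribution is the reduction of the theorem to these elementary facts. No
result of \cite{Vas03,Vas05,Vas07,Vas09} is used.

\section{Preliminaries.}

\subsection{DR-Algebras and Unitary Arrows.}

Let $\mC$ be a strict tensor \sC category with identity object $\iota$; no
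assumption is made on $(\iota,\iota)$. We write $(\rho,\sigma)$ for the Banach
space of arrows from $\rho$ to $\sigma$, denote composition by juxtaposition,
and denote the tensor product of arrows by $\times$. It satisfies
$\|t\times t'\|\leq\|t\|\,\|t'\|$. The $n$-th tensor power of an arrow is
$t^{\times n}$, with $t^{\times 0}:=1_\iota$.

Fix an object $\rho$. For $k\in\bZ$, let $\mO_\rho^k$ be the Banach space
inductive limit of the spaces $(\rho^r,\rho^{r+k})$ under the contractions
$t\mapsto t\times 1_\rho$. The classes $[t]$ of these arrows form a dense
subspace of $\mO_\rho^k$, and
\begin{equation}
\label{eq_class}
\|[t]\| = \inf_n \|t\times 1_{\rho^n}\| \leq \|t\| .
\end{equation}
Composition and involution make ${}^0\mO_\rho:=\bigoplus_k\mO_\rho^k$ a graded
$*$-algebra, whose part of degree zero is a \sC algebra. The circle acts on it
by $\varphi_z(a):=z^ka$, for $z\in\bT$ and $a\in\mO_\rho^k$.

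\begin{defn}[{\cite[\S 4]{DR89}}]
\label{def_dr}
The DR-algebra $\mO_\rho$ is the completion of ${}^0\mO_\rho$ in the unique
\sC norm that extends the norm of $\mO_\rho^0$ and is invariant under the
circle action.
\end{defn}

\begin{rem}
The uniqueness is the following standard averaging argument. If $N_1,N_2$ are
such norms, so is $N:=\max(N_1,N_2)$. The canonical map $q$ from the
$N$-completion onto the $N_i$-completion is equivariant, and is injective on
$\mO_\rho^0$. If $q(a)=0$, then $\int_\bT\varphi_z(a^*a)\,dz$ lies in
$\mO_\rho^0\cap\ker q=\{0\}$, whence $a=0$. So $q$ is isometric and $N_i=N$.
\end{rem}

Let $v\in(\rho,\sigma)$ be unitary, that is, $v^*v=1_\rho$ and
$vv^*=1_\sigma$. The maps $t\mapsto v^{\times s}\,t\,(v^*)^{\times r}$ are
linear isometries of $(\rho^r,\rho^s)$ onto $(\sigma^r,\sigma^s)$. They
preserve composition and involution, and turn $\times 1_\rho$ into
$\times 1_\sigma$. They thus identify all the data of the construction, and
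give an isomorphism
\begin{equation}
\label{eq_phi}
\varphi_v:\mO_\rho\ra\mO_\sigma , \qquad
\varphi_v[t] = [\,v^{\times s}\,t\,(v^*)^{\times r}\,] , \quad
t\in(\rho^r,\rho^s).
\end{equation}

\subsection{Continuous Fields.}

From now on $\Omega$ is a nonempty compact Hausdorff space. As in \cite{Vas03},
continuous fields are understood in the form given in \cite{KW95}.

\begin{defn}
\label{def_field}
A \sC algebra $A$ with epimorphisms $\pi_\om:A\ra A_\om$, $\om\in\Omega$, is a
continuous field over $\Omega$ if, for all $a\in A$,
\begin{itemize}
\item[{\em (1)}] $\om\mapsto\|\pi_\om(a)\|$ is continuous;
\item[{\em (2)}] $\|a\|=\sup_\om\|\pi_\om(a)\|$;
\item[{\em (3)}] for each $g\in C(\Omega)$ there is an element $ga\in A$ with
$\pi_\om(ga)=g(\om)\pi_\om(a)$ for all $\om$.
\end{itemize}
The field is locally trivial if every point has a closed neighborhood $K$ for
which there are a \sC algebra $B$ and isomorphisms $\alpha_\om:A_\om\ra B$,
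$\om\in K$, such that
\[
\bigl\{\,(\alpha_\om\pi_\om(a))_{\om\in K} : a\in A\,\bigr\} = C(K,B).
\]
An isomorphism of fields consists of isomorphisms $\beta:A\ra A'$ and
$\beta_\om:A_\om\ra A'_\om$ with $\pi'_\om\circ\beta=\beta_\om\circ\pi_\om$.
\end{defn}

Restricting to the interior of $K$ gives a trivialization over an open set, as
in \cite[Ch.~10]{Dix}.

\section{Continuous Families of Projections.}

The objects of the extension $\mC^\Omega$ are the projections
$e\in C(\Omega,(\rho,\rho))$, where $\rho$ runs over the objects of $\mC$. If
$f\in C(\Omega,(\sigma,\sigma))$ is a second object, then
\[
(e,f):=\{\,x\in C(\Omega,(\rho,\sigma)) : x=fxe\,\},
\]
with the supremum norm. Composition, involution and tensor product are
pointwise, and the axioms of a strict tensor \sC category are inherited
pointwise from $\mC$. The identity arrow of $e$ is $e$ itself, and the $r$-th
tensor power $e^r$ is the projection $\om\mapsto e(\om)^{\times r}$.

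Taking for $\Omega$ a single point, we see that every projection
$p\in(\rho,\rho)$ has a DR-algebra $\mO_p$, built from the spaces
$(p^r,p^s)\subset(\rho^r,\rho^s)$. If $\mC$ is closed for subobjects, the
{\em fiber} of $e$ at $\om$ is an object $e_\om$ of $\mC$ admitting an isometry
$w\in(e_\om,\rho)$ with $ww^*=e(\om)$. Since $w$ is a unitary arrow from
$1_{e_\om}$ to $e(\om)$, we may and do identify
\[
\mO_{e_\om}=\mO_{e(\om)}
\]
by means of $\varphi_w$.

\begin{lem}
\label{lem_flat}
Let $e\in C(\Omega,(\rho,\rho))$ be a projection, $\om_0\in\Omega$ and
$p:=e(\om_0)$. Then $e$ is unitarily equivalent in $\mC^\Omega$ to a projection
$f\in C(\Omega,(\rho,\rho))$ which equals $p$ on the closed neighborhood
$K:=\{\om:\|e(\om)-p\|\leq 1/2\}$ of $\om_0$.
\end{lem}

\begin{proof}
Writing $1$ for $1_\rho$, put
\[
b(\om):=1+\frac{(2p-1)(e(\om)-p)}{\max\{1,\,2\|e(\om)-p\|\}},
\qquad \om\in\Omega .
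\]
As $2p-1$ is unitary, $\|b-1\|\leq 1/2$. So $b$ is invertible in
$C(\Omega,(\rho,\rho))$, and $u:=b(b^*b)^{-1/2}$ is unitary. On $K$ we have
$b=pe+(1-p)(1-e)$, hence $be=pb$ and $b^*be=b^*pb=eb^*b$. Therefore
$ue=be(b^*b)^{-1/2}=pu$ on $K$. Take $f:=ueu^*$; the arrow $ue\in(e,f)$ is
unitary.
\end{proof}

\section{The Field of DR-Algebras.}

We first compute the norm of $\mO_e$. No local information on $e$ is needed for
this.

\begin{lem}
\label{lem_norm}
For every object $e$ of $\mC^\Omega$ there are \sC algebra morphisms
$\om_*:\mO_e\ra\mO_{e(\om)}$, $\om\in\Omega$, such that $\om_*[x]=[x(\om)]$
for $x\in(e^r,e^s)$. They satisfy
\begin{equation}
\label{eq_sup}
\|a\|=\sup_\om\|\om_*(a)\| , \qquad a\in\mO_e .
\end{equation}
\end{lem}

\begin{proof}
Evaluation of arrows at $\om$ is contractive and preserves all the operations.
It therefore induces a graded $*$-morphism
$\om_*:{}^0\mO_e\ra{}^0\mO_{e(\om)}$, contractive on each $\mO_e^k$. Thus
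$N(a):=\sup_\om\|\om_*(a)\|$ is a finite \sC seminorm on ${}^0\mO_e$, invariant
under the circle action, and $N\leq\|\cdot\|$ on each $\mO_e^k$.

Let $x\in(e^r,e^s)$. The closed sets
\[
F_n:=\{\,\om\in\Omega : \|x(\om)\times e(\om)^{\times n}\|\geq\|[x]\|\,\}
\]
decrease with $n$. They are nonempty, because the norm of $x\times e^n$ is
attained at some point and is at least $\|[x]\|$. By compactness they have a
common point $\om$, and there $\|[x(\om)]\|\geq\|[x]\|$ by (\ref{eq_class}).
Hence $N([x])=\|[x]\|$, and by density $N=\|\cdot\|$ on each $\mO_e^k$.

Since the $\om_*$ are graded, $N(a)=0$ forces $N$ to vanish on every
homogeneous component of $a$, so that $a=0$. Thus $N$ is the \sC norm of
Definition~\ref{def_dr}. In other words, the $*$-morphism
$a\mapsto(\om_*(a))_\om$ into the \sC product $\prod_\om\mO_{e(\om)}$ is
isometric, and so it extends isometrically to $\mO_e$.
\end{proof}

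\begin{thm}[{Vasselli \cite[Thm.~4.6]{Vas03}}]
\label{thm_main}
Suppose that the strict tensor \sC category $\mC$ is closed for subobjects and
that $\Omega$ is compact Hausdorff. For every object $e$ of $\mC^\Omega$, the
morphisms $\om_*:\mO_e\ra\mO_{e_\om}$ make $\mO_e$ a locally trivial continuous
field over $\Omega$, whose fibers are the DR-algebras of the objects $e_\om$ of
$\mC$. Unitarily equivalent objects of $\mC^\Omega$ give isomorphic fields.
\end{thm}

\begin{proof}
If $v\in(e,f)$ is unitary, so is each $v(\om)\in(e(\om),f(\om))$, and
\begin{equation}
\label{eq_nat}
\om_*\circ\varphi_v=\varphi_{v(\om)}\circ\om_* ,
\end{equation}
because the two sides agree on the classes $[x]$ by (\ref{eq_phi}). So the last
assertion follows as soon as the first is proved.

Fix $\om_0$, take $p$, $K$, $f$ as in Lemma~\ref{lem_flat}, and let
$v\in(e,f)$ be unitary. For $\om\in K$ the evaluations of $\mO_f$ all take
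values in the same algebra $\mO_p$. Hence
\[
R(a):=(\om_*(a))_{\om\in K} , \qquad a\in\mO_f ,
\]
is a morphism into the \sC algebra of bounded functions from $K$ to $\mO_p$. We
claim that its range is $C(K,\mO_p)$.

For $x\in(f^r,f^s)$ the function $R[x]:\om\mapsto[x(\om)]$ is continuous, since
$t\mapsto[t]$ is a linear contraction. The classes $[x]$ span a dense subspace
of $\mO_f$, so the range lies in $C(K,\mO_p)$. Conversely, given
$t\in(p^r,p^s)$ and $g\in C(\Omega)$, regard $t$ as a constant function. Then
$g\,f^s\,t\,f^r\in(f^r,f^s)$, and
\[
R[\,g\,f^s\,t\,f^r\,]=g|_K\cdot[t] .
\]
By Tietze's theorem $g|_K$ is an arbitrary element of $C(K)$, so these
functions span a dense subspace of $C(K)\otimes\mO_p=C(K,\mO_p)$. A morphism of
\sC algebras has closed range, and the claim follows.

Since $\varphi_v$ maps $\mO_e$ onto $\mO_f$, the claim and (\ref{eq_nat}) give
\begin{equation}
\label{eq_chart}
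\bigl\{\,(\varphi_{v(\om)}\,\om_*(a))_{\om\in K} : a\in\mO_e\,\bigr\}
= C(K,\mO_p).
\end{equation}
The $\varphi_{v(\om)}$ are isomorphisms, so (\ref{eq_chart}) is the condition
of local triviality at $\om_0$. It also shows that $(\om_0)_*$ is onto and that
$\om\mapsto\|\om_*(a)\|$ is continuous at $\om_0$. As $\om_0$ is arbitrary,
condition (1) of Definition~\ref{def_field} holds. Condition (2) is
(\ref{eq_sup}). For (3) put $ga:=[g1_\iota]\,a$, and note that
$\om_*[g1_\iota]=g(\om)[1_\iota]$, where $[1_\iota]$ is the unit of
$\mO_{e(\om)}$.
\end{proof}

\begin{ex}
Let $\mC$ be the category of the Hilbert spaces $\bC^d$, with matrices as
arrows. An object of $\mC^\Omega$ is a projection $e\in C(\Omega,M_d(\bC))$,
that is, a Hermitian vector bundle. Where $e(\om)$ has rank $n\geq 2$ the fiber
of $\mO_e$ is the Cuntz algebra $\mO_n$, and where it has rank one the fiber is
$C(\bT)$.
\end{ex}

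\section{Final Remarks.}

The proof in \cite{Vas03} first makes the spaces of arrows into locally trivial
fields of Banach spaces (Prop.~3.6 and Lemma~3.7 there). It then shows that the
connecting maps are isometric, computes the algebra of a constant object, and
passes the field structure to the inductive limits (Lemmas~4.1--4.3). Next it
constructs a graded \sC algebra $\mO_{e,\Sigma}$ for each $\Sigma\subset\Omega$,
obtains the evaluations from the functoriality theorem \cite[Thm.~5.1]{DR89},
and trivializes $\mO_{e,U}$ compatibly with them (Lemma~4.4). The formula for
the norm comes last (Cor.~4.5).

Two changes remove these intermediate steps. First, (\ref{eq_sup}) is proved at
the outset, and the boundedness of the evaluations comes with it. Second, the
unitary of Lemma~\ref{lem_flat} is global, so it acts on $\mO_e$ itself. There
is then no DR-algebra over $K$ to be built, computed and compared with the
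restriction of $\mO_e$. All that is left to determine is the range of the
single morphism $R$.

\bigskip

In \cite[\S 4]{Vas03} tensoring on the right with the identity arrows of the
fibers is assumed to be isometric, after passing to quotients if necessary.
This hypothesis and the quotients play no role above. When it holds, the sets
$F_n$ in Lemma~\ref{lem_norm} simply coincide.

\bigskip

The transition maps can be read off from (\ref{eq_chart}). Two charts $(K,v)$
and $(K',v')$ differ at $\om\in K\cap K'$ by $\varphi_{v(\om)v'(\om)^*}$. Thus
the cocycle of $\mO_e$ is the image under $\varphi$ of the unitary cocycle of
$e$, in agreement with \cite[Prop.~4.7]{Vas03}.

\end{document}
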